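\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sH}{\mathscr H}
\newcommand{\area}{\operatorname{area}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\loc}{\mathrm{loc}}

\title{\large\bf A short solution of Plateau's problem in Finsler $\mathbf 3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Overath and von der Mosel on conformally parametrized disks of least Busemann--Hausdorff area in Finsler $3$-space. Convexity of the area integrand is read off from an integral over a line, lower semicontinuity follows from one integration by parts, and the minimizer is found under a fixed energy bound, without penalization. An example shows that the H\"older continuity and higher integrability in the theorem have to be understood as interior properties.

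\medskip
\centering Mathematics Subject Classification (2020): 49Q05, 49J45, 52A38, 53C60
\end{abstract}

\section{Introduction}

Let $\Gamma\subset\R^3$ be a rectifiable Jordan curve and let $B\subset\R^2=\C$ be the open unit disk. In its parametric form, Plateau's problem asks for a map $X:B\to\R^3$ of least area that spans $\Gamma$. To specify the competitors, fix a $2\pi$-periodic Lipschitz parametrization $\gamma:\R\to\Gamma$ that is injective on $[0,2\pi)$. The class $\cC(\Gamma)$ consists of all $X\in W^{1,2}(B,\R^3)$ whose trace has the form
\begin{equation}\label{trace}
X(e^{i\theta})=\gamma(\tau(\theta)),\qquad \tau\text{ continuous and nondecreasing},\quad \tau(\theta+2\pi)=\tau(\theta)+2\pi .
\end{equation}
We write
\[
N_X:=X_{u^1}\wedge X_{u^2},\qquad \sD(X):=\frac12\int_B|\nabla X|^2\,du .
\]
Then $|N_X|\le\frac12|\nabla X|^2$, with equality almost everywhere if and only if $X$ is \emph{conformal}, that is,
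\begin{equation}\label{conf}
|X_{u^1}|^2=|X_{u^2}|^2\quad\text{and}\quad X_{u^1}\cdot X_{u^2}=0\quad\text{a.e. in }B.
\end{equation}
For Euclidean area it suffices to minimize $\sD$. For Finsler area it does not, and one has to work with the area itself.

A \emph{Finsler metric} on $\R^3$ is a function $F=F(x,y)\ge0$ on $\R^3\times\R^3$ that is positively $1$-homogeneous in $y$, and is smooth with $(F^2)_{yy}$ positive definite where $y\ne0$. In particular $F(x,\cdot)$ is convex, but it need not be even. The Busemann--Hausdorff area, or \emph{Finsler area}, of $X$ is
\begin{equation}\label{area}
\area^F(X):=\int_B\cA^F(X,N_X)\,du,\qquad
\cA^F(x,Z):=\frac{\pi|Z|}{\sH^2(\{y\in Z^\perp:F(x,y)\le1\})},
\end{equation}
with $\cA^F(x,0):=0$. Since $\cA^F$ is even in $Z$, the orientation chosen in \eqref{trace} is immaterial. Overath and von der Mosel \cite{OvdM} introduced the harmonic symmetrization
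\[
F_\sym(x,y):=\Big(\tfrac12F(x,y)^{-2}+\tfrac12F(x,-y)^{-2}\Big)^{-1/2},\qquad F_\sym(x,0):=0,
\]
and the following assumption, which every reversible Finsler metric satisfies.
\begin{enumerate}
\item[\bf (GA)] \emph{$F_\sym$ is a Finsler metric as well.}
\end{enumerate}
The purpose of this note is to give a simple proof of their main result \cite[Theorem 1.2]{OvdM}.

\begin{theorem}[Plateau problem for Finsler area]\label{thm:main}
Let $F$ be a Finsler metric on $\R^3$ that satisfies {\rm(GA)} and
\begin{equation}\label{growth}\tag{D*}
0<m_F:=\inf_{\R^3\times\Sp^2}F\le\sup_{\R^3\times\Sp^2}F=:M_F<\infty ,
\end{equation}
and put $\sigma:=(m_F/M_F)^2$. For every rectifiable Jordan curve $\Gamma\subset\R^3$ there is a conformal $X\in\cC(\Gamma)$ with
\[
\area^F(X)=\inf_{\cC(\Gamma)}\area^F .
\]
Every such $X$ belongs to $C^0(\bar B,\R^3)\cap C^{0,\sigma}_\loc(B,\R^3)\cap W^{1,q}_\loc(B,\R^3)$ for some $q=q(\sigma)>2$.
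\end{theorem}

The proof also yields \cite[Corollary 1.3]{OvdM}.

\begin{corollary}[Isoperimetric inequality]\label{cor:isop}
Under \eqref{growth}, every minimizer $X\in\cC(\Gamma)$ satisfies $\area^F(X)\le \mathscr L^F(\Gamma)^2/(4\pi\sigma)$, where $\mathscr L^F(\Gamma):=\int_0^{2\pi}F(\gamma,\gamma')\,d\theta$.
\end{corollary}

In \cite{OvdM} the last two spaces in Theorem \ref{thm:main} are printed without the subscript ``loc''. They have to be read locally, because the global assertion is false even for the Euclidean metric.

\begin{proposition}[Failure of global regularity]\label{prop:cusp}
Let $F(x,y)=|y|$, and let $\Gamma\subset\R^2\times\{0\}$ be the boundary of $\Omega:=\{(x^1,x^2):0<x^1<1,\ 0<x^2<(x^1)^2\}$. Then no conformal minimizer in $\cC(\Gamma)$ is uniformly H\"older continuous on $B$. In particular, none lies in $W^{1,q}(B,\R^3)$ for any $q>2$.
\end{proposition}

\noindent{\bf Remarks.} 1. Smoothness of $F$ plays no role below. We only use that $F$ is continuous and positively homogeneous, that \eqref{growth} holds, and that each $F_\sym(x,\cdot)$ is a norm; compare Remark 4 in \cite[Section 1]{OvdM}.

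2. Apart from basic facts on Sobolev functions and measures, we use Helly's selection theorem, Weyl's lemma and Wirtinger's inequality. For regularity we add the lemmas of Morrey and Gehring, which are stated in Section \ref{sec:reg}.

\medskip
Let us compare the argument with earlier work. The proof in \cite{OvdM} combines Busemann's convexity theorem \cite{Bus} with the existence and regularity theory of Hildebrandt and von der Mosel for Cartan functionals \cite{HvdM1,HvdM2}. That theory relies on the Acerbi--Fusco semicontinuity theorem \cite{AF}. It minimizes the functional plus $\varepsilon\sD$ and then has to preserve conformality as $\varepsilon\to0$. Pistre and von der Mosel \cite{PvdM} extended this route to higher codimension by means of the convexity theorem of Burago and Ivanov \cite{BI}. Lytchak and Wenger \cite{LW} solved Plateau's problem in proper metric spaces. They use a semicontinuity theorem for quasiconvex integrands of metric-valued maps, and obtain quasiconformal solutions. We quote none of these results, and replace them as follows.

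\emph{Convexity.} We express $1/\cA^F$ as the integral of $F_\sym^{-2}$ over a line. The triangle inequality for $\cA^F$ then follows from a change of variable and Cauchy--Schwarz. This step is the usual transport proof of a one-dimensional Borell--Brascamp--Lieb inequality \cite{Bor,BL}. Busemann's own proof uses transport too, and Cordero-Erausquin, Fradelizi, Paouris and Pivovarov \cite{CFPP} deduce his theorem from such inequalities. For plane sections, however, no preliminary use of the Brunn--Minkowski inequality is needed.

\emph{Semicontinuity.} A logarithmic cut-off shows that $\cA^F$ is a supremum of exact $2$-forms, although it depends merely continuously on $x$. This reduces semicontinuity to the weak continuity of Jacobians, which goes back to Morrey and Reshetnyak \cite{Mor,Res}. No quasiconvexity or truncation argument is required.

\emph{Existence.} We minimize first area and then energy under the constraint $\sD\le K$. The result is conformal, so its energy is bounded independently of $K$. Thus one explicit value of $K$ solves the problem, and no further limit is taken. Conformality by inner variations and the resulting energy bound are ideas of \cite{HvdM1}, and minimizing energy among area minimizers is used in \cite{LW}. Lytchak and Stadler \cite{LS} recently used an analogous self-improving constraint, on Lipschitz constants, in Euclidean and CAT$(\kappa)$ spaces.

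The remaining ideas are classical. Compactness via monotone boundary maps is due to Douglas \cite{Dou}, and the cone estimate is Hurwitz's argument for the isoperimetric inequality. Deriving interior regularity from an isoperimetric inequality follows Morrey; see \cite{Mor,LW}.

\medskip
Section \ref{sec:ex} contains the existence proof and the proof of Corollary \ref{cor:isop}. Section \ref{sec:reg} completes the proof of Theorem \ref{thm:main}. The example of Proposition \ref{prop:cusp} is treated in Section \ref{sec:cusp}.

\section{Existence of conformal minimizers}\label{sec:ex}

\subsection{Writing the area integrand as an integral over a line}

In polar coordinates the denominator in \eqref{area} equals $\frac12\int_{\Sp^2\cap Z^\perp}F(x,\cdot)^{-2}\,d\sH^1$. Hence $\cA^F$ is continuous, $\cA^F(x,tZ)=|t|\cA^F(x,Z)$ for $t\in\R$, and
\begin{equation}\label{D}
m_F^2|Z|\le\cA^F(x,Z)\le M_F^2|Z| .
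\end{equation}
For convexity it is better to use the slope in place of the angle.

\begin{lemma}\label{lem:norm}
For linearly independent $p,v\in\R^3$ one has
\begin{equation}\label{line}
\frac{\pi}{\cA^F(x,p\wedge v)}=\int_\R\frac{ds}{F_\sym(x,v+sp)^2}.
\end{equation}
Under {\rm(GA)}, the function $\cA^F(x,\cdot)$ is a norm for every $x$.
\end{lemma}

\begin{proof}
We suppress $x$. The map $(a,t)\mapsto ap+tv$ takes $\R^2$ onto $(p\wedge v)^\perp$ and multiplies areas by $|p\wedge v|$. So the left-hand side of \eqref{line} is the area of $\{(a,t):F(ap+tv)\le1\}$. The substitution $a=st$ has Jacobian $|t|$ and turns this set into
\[
\{(s,t):-1/F(-v-sp)\le t\le 1/F(v+sp)\}.
\]
Integrating $|t|$ over it gives \eqref{line}.

Under (GA), $\|\cdot\|:=F_\sym$ is a norm. It suffices to prove the triangle inequality for $\cA^F$ on linearly independent vectors $Z_0,Z_1$. Let $p$ be a unit vector orthogonal to both, and put $v_i:=Z_i\wedge p$, so that $Z_i=p\wedge v_i$. Let $V_i:=\pi/\cA^F(Z_i)$. By \eqref{line}, the relations
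\[
\int_{-\infty}^{s_i(t)}\frac{ds}{\|v_i+sp\|^2}=tV_i\qquad(i=0,1)
\]
define increasing $C^1$-bijections $s_i:(0,1)\to\R$. They satisfy $s_i'=V_in_i^2$, where $n_i:=\|v_i+s_ip\|$. Substitute $s=s_0(t)+s_1(t)$ in formula \eqref{line} for $v=v_0+v_1$. Since $\|v+sp\|\le n_0+n_1$, the Cauchy--Schwarz inequality gives
\[
\frac{\pi}{\cA^F(Z_0+Z_1)}\ge\int_0^1\frac{V_0n_0^2+V_1n_1^2}{(n_0+n_1)^2}\,dt
\ge\frac1{V_0^{-1}+V_1^{-1}}=\frac{\pi}{\cA^F(Z_0)+\cA^F(Z_1)}.\qedhere
\]
\end{proof}

\subsection{Lower semicontinuity}

Call a vector field $b\in C_c^\infty(\R^3,\R^3)$ \emph{admissible} if $\curl b(x)\cdot Z\le\cA^F(x,Z)$ for all $x,Z\in\R^3$.

\begin{lemma}\label{lem:sup}
There are admissible fields $b_1,b_2,\dots$ such that $\cA^F(x,Z)=\sup_j\,\curl b_j(x)\cdot Z$ for all $x,Z$.
\end{lemma}

\begin{proof}
The curls of the admissible fields form a subset of the separable space $C_0(\R^3,\R^3)$, so they contain a countable subset that is dense in the supremum norm. It therefore suffices to prove the identity with the supremum over all admissible fields.

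Fix $(x_0,Z_0)$; after a translation, $x_0=0$. By Lemma \ref{lem:norm} there is $\xi\in\R^3$ with $\xi\cdot Z\le\cA^F(0,Z)$ for all $Z$, and with equality at $Z_0$. By \eqref{D}, $|\xi|\le M_F^2$. Given $\eta>0$, choose $\delta>0$ such that $\cA^F(0,Z)\le\cA^F(x,Z)+\eta|Z|$ for $|x|<\delta$ and all $Z$. Let $\psi:\R\to[0,1]$ be smooth with $|\psi'|\le1$, equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-1,\infty)$. Then $\chi(x):=\psi(\eta\log(|x|/\delta))$ equals $1$ near $0$, is supported in $\{|x|<\delta\}$, and satisfies $|x||\nabla\chi|\le\eta$. The field $b:=\frac12\chi\,\xi\wedge x$ has
\[
\curl b=\chi\xi+\tfrac12\nabla\chi\wedge(\xi\wedge x).
\]
Hence $\curl b(0)=\xi$, and on the support of $b$
\[
\curl b(x)\cdot Z\le\cA^F(0,Z)+\eta M_F^2|Z|\le(1+C\eta)\cA^F(x,Z),\qquad C:=(1+M_F^2)/m_F^2 .
\]
So $b/(1+C\eta)$ is admissible and gives the value $\cA^F(0,Z_0)/(1+C\eta)$ at $(0,Z_0)$. Let $\eta\to0$.
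\end{proof}

\begin{lemma}\label{lem:lsc}
If $X_k\rightharpoonup X$ in $W^{1,2}(B,\R^3)$, then $\area^F(X)\le\liminf_k\area^F(X_k)$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the lower limit is a limit and the measures $\cA^F(X_k,N_{X_k})\,du$ converge weakly$^*$ on $B$ to a measure $\mu$. Then $\mu(B)\le\lim_k\area^F(X_k)$.

For $b\in C_c^\infty(\R^3,\R^3)$ and smooth $Y$ we have $\curl b(Y)\cdot N_Y=(b(Y)\cdot Y_{u^2})_{u^1}-(b(Y)\cdot Y_{u^1})_{u^2}$. Thus, for $\varphi\in C_c^\infty(B)$,
\[
\int_B\varphi\,\curl b(Y)\cdot N_Y\,du=\int_B b(Y)\cdot(\varphi_{u^2}Y_{u^1}-\varphi_{u^1}Y_{u^2})\,du .
\]
By approximation this holds for all $Y\in W^{1,2}(B,\R^3)$. The right-hand side passes to the limit along $X_k$, because $b(X_k)\to b(X)$ in $L^2$ by Rellich's theorem. For $\varphi\ge0$ and the fields of Lemma \ref{lem:sup} we obtain
\[
\int_B\varphi\,\curl b_j(X)\cdot N_X\,du=\lim_{k}\int_B\varphi\,\curl b_j(X_k)\cdot N_{X_k}\,du\le\int_B\varphi\,d\mu .
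\]
So the density $g$ of the absolutely continuous part of $\mu$ satisfies $g\ge\curl b_j(X)\cdot N_X$ a.e. for every $j$. Therefore $g\ge\cA^F(X,N_X)$ a.e., and $\area^F(X)\le\mu(B)$.
\end{proof}

\subsection{Minimizing under an energy bound}

Composition with an orientation preserving diffeomorphism of $\bar B$ preserves $\cC(\Gamma)$ and $\area^F$. M\"obius transformations of $B$ also preserve $\sD$ and conformality. Since the traces lie on $\Gamma$, Poincar\'e's inequality shows that a subset of $\cC(\Gamma)$ with bounded energy is bounded in $W^{1,2}$. The next three lemmas are classical (see \cite{Dou} and \cite[Chapter 4]{DHKW} for the first two), and we include short proofs.

\begin{lemma}\label{lem:compact}
Let $X_k\in\cC(\Gamma)$ with $\sup_k\sD(X_k)<\infty$. After composition with M\"obius transformations of $B$, a subsequence converges weakly in $W^{1,2}$ to a map in $\cC(\Gamma)$.
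\end{lemma}

\begin{proof}
Choose the transformations so that the functions $\tau_k$ in \eqref{trace} fix every point of $\frac{2\pi}3\Z$. Along a subsequence $X_k\rightharpoonup X$, and $\tau_k\to\tau$ pointwise by Helly's theorem. The trace of $X$ is then $c:=\gamma\circ\tau$. The function $\tau$ is nondecreasing, satisfies $\tau(\theta+2\pi)=\tau(\theta)+2\pi$ and fixes $\frac{2\pi}3\Z$, so its jumps are at most $4\pi/3$. If $\tau$ had a jump at $\theta$, the one-sided limits of $c$ at $\theta$ would therefore differ, and
\[
\int_0^1\!\!\int_0^1\frac{|c(\theta+s)-c(\theta-t)|^2}{(s+t)^2}\,ds\,dt=\infty .
\]
This is impossible, since the trace of a $W^{1,2}$-map lies in $W^{1/2,2}(\partial B)$. So $\tau$ is continuous.
\end{proof}

\begin{lemma}\label{lem:conf}
Let $X\in W^{1,2}(B,\R^3)$ satisfy $\sD(X)\le\sD(X\circ\Phi)$ for all orientation preserving diffeomorphisms $\Phi$ of $\bar B$. Then $X$ is conformal.
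\end{lemma}

\begin{proof}
Put $h:=|X_{u^1}|^2-|X_{u^2}|^2-2i\,X_{u^1}\cdot X_{u^2}\in L^1(B,\C)$. Let $\lambda:\bar B\to\C$ be a smooth vector field tangent to $\partial B$, with flow $\Phi_t$. Differentiating $\sD(X\circ\Phi_t^{-1})=\frac12\int_B|\nabla X\,(D\Phi_t)^{-1}|^2\det D\Phi_t\,du$ at $t=0$ gives
\[
\operatorname{Re}\int_Bh\,\partial_{\bar u}\lambda\,du=0 .
\]
Taking $\lambda$ with compact support, we see from Weyl's lemma that $h$ is holomorphic. Next take $\lambda=a\bar u^{\,n+1}-\bar a\,u^{n+3}$ with $a\in\C$ and $n\ge0$. This field is tangent to $\partial B$, because $\bar u\lambda$ is purely imaginary there. We obtain $\int_Bh\,\bar u^{\,n}\,du=0$ for all $n\ge0$. So all Taylor coefficients of $h$ vanish.
\end{proof}

\begin{lemma}\label{lem:cone}
Every closed curve $c\in W^{1,2}(\partial B,\R^3)$ of Euclidean length $L$ is the trace of a map $Y\in W^{1,2}(B,\R^3)$ with $\area^F(Y)\le M_F^2L^2/(4\pi)$.
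\end{lemma}

\begin{proof}
We may assume $L>0$. Let $\tilde c:[0,L]\to\R^3$ be the arclength parametrization of $c$, and let $a$ be its mean value. The cone $Y(\rho e^{i\theta}):=a+\rho\,(c(\theta)-a)$ lies in $W^{1,2}$. By the inequalities of Cauchy--Schwarz and Wirtinger,
\[
\int_B|N_Y|\,du\le\frac12\int_0^{2\pi}|c-a||c'|\,d\theta=\frac12\int_0^L|\tilde c-a|\,ds
\le\frac{\sqrt L}2\cdot\frac L{2\pi}\,\|\tilde c\,'\|_{L^2}=\frac{L^2}{4\pi}.
\]
Now apply \eqref{D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: existence]
Let $Y_0\in\cC(\Gamma)$ be the cone over $\gamma$ from Lemma \ref{lem:cone}. For $K\ge\sD(Y_0)$ put
\[
\cC_K:=\{X\in\cC(\Gamma):\sD(X)\le K\}.
\]
By Lemmas \ref{lem:lsc} and \ref{lem:compact} and the weak lower semicontinuity of $\sD$, the functional $\area^F$ attains its minimum on $\cC_K$. For the same reasons there is, among the minimizers, one of least energy. Call it $X_K$.

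A reparametrization of $X_K$ with smaller energy would lie in $\cC_K$ and have the same area, contrary to the choice of $X_K$. So $X_K$ is conformal by Lemma \ref{lem:conf}, and \eqref{D} gives
\[
m_F^2\,\sD(X_K)\le\area^F(X_K)\le\area^F(Y_0)\le M_F^2\,\sD(Y_0).
\]
Thus \emph{every} $X_K$ lies in $\cC_{K_0}$, where $K_0:=\sD(Y_0)/\sigma\ge\sD(Y_0)$. Given any $Y\in\cC(\Gamma)$, take $K:=\max\{K_0,\sD(Y)\}$. Then
\[
\area^F(X_{K_0})\le\area^F(X_K)\le\area^F(Y).
\]
Hence the conformal map $X_{K_0}$ minimizes $\area^F$ in all of $\cC(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isop}]
Compare $X$ with $Y_0$, and note that the Euclidean length of $\Gamma$ is at most $\mathscr L^F(\Gamma)/m_F$.
\end{proof}

\section{Regularity}\label{sec:reg}

We use two standard real-variable results. Here $B_r(w)$ denotes the disk of radius $r$ about $w$.

\smallskip
\noindent\emph{Morrey's lemma} \cite[Theorem 7.19]{GT}. Let $U\subset\R^2$ be open, $0<\sigma\le1$, and $Y\in W^{1,2}(U,\R^3)$. Suppose that $\int_{B_r(w)}|\nabla Y|^2\le\Lambda^2r^{2\sigma}$ for all disks $B_r(w)\subset U$. Then $Y\in C^{0,\sigma}_\loc(U,\R^3)$, and $\osc_{B_r(w)}Y\le C(\sigma)\Lambda r^\sigma$ for all such disks.

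\smallskip
\noindent\emph{Gehring's lemma} \cite[Chapter V, Proposition 1.1]{Gia}. Let $0\le f\in L^2(B)$. Suppose that the mean of $f^2$ over $B_r(w)$ is at most $\Lambda$ times the square of the mean of $f$ over $B_{2r}(w)$, whenever $B_{2r}(w)\subset B$. Then $f\in L^q_\loc(B)$ for some $q=q(\Lambda)>2$.

\begin{proof}[Proof of Theorem \ref{thm:main}: regularity]
Let $X\in\cC(\Gamma)$ be a conformal minimizer and put $f:=|\nabla X|/\sqrt2$. By \eqref{conf}, $|N_X|=f^2$, and the derivative of $X$ in any unit direction has length $f$. For $w\in B$ and $0<r\le R:=1-|w|$ let
\[
e(r):=\int_{B_r(w)}f^2\,du,\qquad L(r):=\int_{\partial B_r(w)}f\,d\sH^1 .
\]
For a.e.\ $r$, the trace of $X$ on $\partial B_r(w)$ is a $W^{1,2}$-curve of length $L(r)$. Replacing $X$ in $B_r(w)$ by the rescaled cone of Lemma \ref{lem:cone} gives a map in $\cC(\Gamma)$. Minimality and \eqref{D} therefore imply
\begin{equation}\label{iso}
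4\pi\sigma\,e(r)\le L(r)^2\qquad\text{for a.e. }r\in(0,R).
\end{equation}
All three assertions follow from this inequality.

\emph{H\"older continuity.} By Cauchy--Schwarz, $L(r)^2\le2\pi r\,e'(r)$. Since $e$ is absolutely continuous, \eqref{iso} shows that $r^{-2\sigma}e(r)$ is nondecreasing. Thus $e(r)\le(r/R)^{2\sigma}\sD(X)$. Morrey's lemma on the disks $B_\rho(0)$, $\rho<1$, gives $X\in C^{0,\sigma}_\loc(B,\R^3)$ and
\begin{equation}\label{osc}
\osc_{B_r(0)}X\le C(\sigma)\,\sD(X)^{1/2}\,r^\sigma\qquad\text{for }r\le\tfrac12 .
\end{equation}

\emph{Higher integrability.} Let $2r\le R$. By \eqref{iso}, $L(s)\ge\sqrt{4\pi\sigma e(r)}$ for a.e.\ $s\in(r,2r)$. Integration over $s$ yields
\[
\frac1{\pi r^2}\int_{B_r(w)}f^2\,du\le\frac4\sigma\Big(\frac1{4\pi r^2}\int_{B_{2r}(w)}f\,du\Big)^2 .
\]
By Gehring's lemma, $X\in W^{1,q}_\loc(B,\R^3)$ for some $q=q(\sigma)>2$.

\emph{Continuity up to the boundary.} Let $c$ be the continuous trace of $X$, and let $w_k\in B$ converge to $\zeta\in\partial B$. We have to show that $X(w_k)\to c(\zeta)$. The M\"obius transformations $T_k(u):=(u+w_k)/(1+\bar w_ku)$ converge to the constant $\zeta$, locally uniformly on $\bar B\setminus\{-\zeta\}$. The maps $X_k:=X\circ T_k$ are conformal minimizers of energy $\sD(X)$, so they are bounded in $W^{1,2}$ and satisfy \eqref{osc} uniformly. For $\rho<1$,
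\[
\int_{B_\rho(0)}|\nabla X_k|^2\,du=\int_{T_k(B_\rho(0))}|\nabla X|^2\,du\to0 ,
\]
so every weak subsequential limit of $(X_k)$ is constant. The constant is $c(\zeta)$, because the traces $c\circ T_k$ tend to $c(\zeta)$ boundedly and almost everywhere. Hence $X_k\to c(\zeta)$ in $L^2(B)$. Together with \eqref{osc}, this gives $X(w_k)=X_k(0)\to c(\zeta)$.
\end{proof}

\section{Proof of Proposition \ref{prop:cusp}}\label{sec:cusp}

Here $\cA^F(x,Z)=|Z|$. Let $X$ be a conformal minimizer, and let $H\in\cC(\Gamma)$ be the harmonic extension of its trace. Then
\[
\sD(X)=\area^F(X)\le\area^F(H)\le\sD(H),
\]
so $X=H$ by Dirichlet's principle. Thus $X$ is harmonic, is continuous on $\bar B$, and takes its values in $\R^2\times\{0\}=\C$. Conformality says that the product of the holomorphic functions $\partial_uX$ and $\overline{\partial_{\bar u}X}$ vanishes. After replacing $X(u)$ by $X(\bar u)$ if necessary, we may therefore assume that $X$ is holomorphic.

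The set $X(B)$ is open and bounded, and its boundary lies in $\Gamma$. So it misses the exterior of $\Gamma$, and $X(B)\subset\Omega$. On $\Omega$ one has $|\operatorname{Im}(1/z)|<1$. The gradient estimate for the bounded harmonic function $\operatorname{Im}(1/X)$ gives $|(1/X)'(u)|\le C/(1-|u|)$. Choose $\zeta\in\partial B$ with $X(\zeta)=0$. Integration along the radius shows that
\[
|X(r\zeta)-X(\zeta)|=|X(r\zeta)|\ge\frac1{C'\,(1+|\log(1-r)|)}\qquad\text{for }0<r<1 .
\]
This rules out every H\"older condition at $\zeta$. The last assertion follows from the embedding $W^{1,q}(B)\subset C^{0,1-2/q}(\bar B)$ for $2<q<\infty$. \qed

\begin{thebibliography}{99}\small

\bibitem{AF} E. Acerbi and N. Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.} 86 (1984), 125--145.

\bibitem{Bor} C. Borell. Convex set functions in $d$-space. \emph{Period. Math. Hungar.} 6 (1975), 111--136.

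\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{BI} D. Burago and S. Ivanov. Minimality of planes in normed spaces. \emph{Geom. Funct. Anal.} 22 (2012), 627--638.

\bibitem{Bus} H. Busemann. A theorem on convex bodies of the Brunn--Minkowski type. \emph{Proc. Nat. Acad. Sci. USA} 35 (1949), 27--31.

\bibitem{CFPP} D. Cordero-Erausquin, M. Fradelizi, G. Paouris and P. Pivovarov. Volume of the polar of random sets and shadow systems. \emph{Math. Ann.} 362 (2015), 1305--1325; arXiv:1311.3690.

\bibitem{DHKW} U. Dierkes, S. Hildebrandt, A. K\"uster and O. Wohlrab. \emph{Minimal Surfaces I}. Springer, 1992.

\bibitem{Dou} J. Douglas. Solution of the problem of Plateau. \emph{Trans. Amer. Math. Soc.} 33 (1931), 263--321.

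\bibitem{Gia} M. Giaquinta. \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}. Princeton University Press, 1983.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. 2nd edition, Springer, 1983.

\bibitem{HvdM1} S. Hildebrandt and H. von der Mosel. On two-dimensional parametric variational problems. \emph{Calc. Var. Partial Differential Equations} 9 (1999), 249--267.

\bibitem{HvdM2} S. Hildebrandt and H. von der Mosel. Plateau's problem for parametric double integrals: I. Existence and regularity in the interior. \emph{Comm. Pure Appl. Math.} 56 (2003), 926--955.

\bibitem{LS} A. Lytchak and S. Stadler. Existence of least-area discs. arXiv:2609.15507 (2026).

\bibitem{LW} A. Lytchak and S. Wenger. Area minimizing discs in metric spaces. \emph{Arch. Ration. Mech. Anal.} 223 (2017), 1123--1182; arXiv:1502.06571.

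\bibitem{Mor} C. B. Morrey. \emph{Multiple Integrals in the Calculus of Variations}. Springer, 1966.

\bibitem{OvdM} P. Overath and H. von der Mosel. Plateau's problem in Finsler 3-space. \emph{Manuscripta Math.} 143 (2014), 273--316. Statements and numbering refer to arXiv:1209.2327.

\bibitem{PvdM} S. Pistre and H. von der Mosel. The Plateau problem for the Busemann--Hausdorff area in arbitrary codimension. \emph{Eur. J. Math.} 3 (2017), 953--973.

\bibitem{Res} Yu. G. Reshetnyak. \emph{Space Mappings with Bounded Distortion}. American Mathematical Society, 1989.

\end{thebibliography}

\end{document}
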